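# Classical Exclusion Statistics in a Four-Dimensional Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the classical phase space volume of any number of identical fermions whose single-particle phase space is a generic four-torus or K3 surface. On K3 it is the exclusion-statistics volume multiplied by the probability that a random permutation has no long increasing subsequence. On both spaces the classical exclusion equation of state holds at every density below complete filling, and the approach to complete filling is governed by the Tracy–Widom distribution. In six or more phase space dimensions the law fails for every value of the statistics parameter.

---

Haldane's exclusion statistics [1] is a rule for counting states, and it makes no reference to the dimension of space. Hansson, Isakov, Leinaas and Lindström [2] obtained a classical counterpart by restricting the quantum dynamics to the manifold of many-particle coherent states. For $N$ particles on a sphere of symplectic area $A$, this manifold has volume $(A-\alpha(N-1))^N/N!$, with $\alpha=h$ for fermions. The equation of state is

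$$\beta P=\frac{\rho}{1-\alpha\rho},\qquad \rho=N/A. \tag{1}$$

The same volume had appeared for vortices [3], where it is known on any Riemann surface [4]. In all these cases the single-particle phase space is two-dimensional. The authors of [2] expected their construction to extend to higher dimensions, and proposed applying it to fermions moving in two or three dimensions.

In this letter we determine what becomes of (1) for such fermions. For two families of four-dimensional phase spaces we find the volume exactly, at all particle numbers. It gives (1) with $\alpha=h^2$ throughout $0<\alpha\rho<1$, and a new critical behaviour when only about $2\sqrt N$ states are empty. In higher dimensions no choice of $\alpha$ reproduces both the two-particle and the three-particle volume.

The closest earlier results are in algebraic geometry, although to our knowledge they have not been connected with exclusion statistics. When the Slater determinant has no zeros on the Hilbert scheme of points, the volume is an ordinary intersection number. That number is known on K3 surfaces and four-tori [5,6], and for two points in any dimension [7]. The Slater determinant does acquire zeros at high density, on K3 as soon as half filling is exceeded, and the volume then differs from the intersection number. We first formulate the problem and reduce the volume, zeros included, to a unitary matrix integral. We then discuss the statistical mechanics, and finally higher dimensions. One generating function is derived in the Appendix.

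Consider a single-particle phase space $X$ that is a compact complex manifold of complex dimension $d$, with an ample line bundle $L$. The wave functions form the space $\mathcal H=H^0(X,L)$, of dimension $M$, and the coherent state $|z\rangle$ is evaluation at $z$. Following [2], the $N$-fermion state $|z_1\rangle\wedge\dots\wedge|z_N\rangle$ defines a Kähler form and a volume,

$$\omega=i\hbar\,\partial\bar\partial\ln\det\langle z_i|z_j\rangle,\qquad V_N=\frac1{N!}\int_{X^N}\frac{\omega^{dN}}{(dN)!}. \tag{2}$$

The zeros of the determinant are omitted from the integral. We set $h=1$ until we come to the thermodynamics, so that $A=V_1=L^d/d!$. The number of empty states is denoted by

$$m=M-N .$$

An $N$-fermion state is determined by the $m$-dimensional space $W\subset\mathcal H$ of wave functions that vanish at all the $z_i$. Let $X^{[N]}$ be the Hilbert scheme of $N$ points, and let $\Gamma\subset X^{[N]}\times{\rm Gr}(m,\mathcal H)$ be the closure of the graph of the map $\{z_i\}\mapsto W$. The form $\omega$ is pulled back from the Fubini–Study form of the Plücker embedding, so

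$$V_N=\int_\Gamma e^{c_1(W^*)}. \tag{3}$$

The Grassmannian has dimension $mN$, and hence $V_N=0$ for $m<d$.

We now take $d=2$ and $m\ge2$. We let $X$ be a K3 surface or a four-torus (an abelian surface), and assume that *the Néron–Severi group of $X$ is generated by $L$*. For primitive $L$ this excludes only a countable union of hypersurfaces in the moduli space. The torus case includes ordinary fermions on a periodic $n_1\times n_2$ lattice with $n_1,n_2$ coprime. There the coherent states are periodized Gaussians, and the assumption holds for almost every complex width matrix.

Put $\eta=\chi(\mathcal O_X)$, which is 2 for K3 and 0 for the torus. Then $M=A+\eta$ and $c_2(X)=12\eta$. Let $\mathcal P_n(m)$ be the probability that a uniformly random permutation of $n$ objects has no increasing subsequence longer than $m$. Our main result is

$$\boxed{\;V_N^{\rm K3}=\frac1{N!}\,\big(A-(N-1)\big)^N\,\mathcal P_N(m)\;} \tag{4}$$

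together with an exact formula for the torus, Eq. (12) below, which implies

$$V_N^{\rm torus}=\frac1{N!}\,A\,(A-N)^{N-1}\Big[\sum_{j=0}^N\pi_j\,\mathcal P_{N+j}(m)+O\big(M^{-1}+m^{-2}\big)\Big]. \tag{5}$$

The constant in the error term is absolute, and the bracket is exactly 1 for $m\ge2N$. The weights $\pi_j$ are the probabilities defined by

$$\sum_j\pi_j\,p^j=\Big(\frac{m-1+p}{m}\Big)^{N-1}\frac{m-1+(N+1)p}{M}. \tag{6}$$

To derive these formulas we first identify the class of $\Gamma$. Let $L^{[N]}$ be the rank $N$ bundle on $X^{[N]}$ with fibre $H^0(L|_Z)$ at the configuration $Z$. The condition that $W$ vanish on $Z$ defines the zero scheme $\Gamma'$ of a section of $W^*\otimes L^{[N]}$. Every component of $\Gamma'$ has dimension at least $2N$.

Over the dense open set where $h^1(I_Z\otimes L)=0$, the scheme $\Gamma'$ is the graph. Where $h^1(I_Z\otimes L)=t_0>0$, its fibre is ${\rm Gr}(m,m+t_0)$, of dimension $mt_0$. We show that such $Z$ form a set of dimension less than $2N-mt_0$, so that no further component arises. The tool is the universal extension used by Yoshioka and Markman [8,9], which we iterate so as to cover the torus.

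Call a torsion-free sheaf $E$ admissible if it is slope stable and has determinant $L$. Then $H^2(E)=0$, and by Serre duality $t=h^1(E)$ is the dimension of ${\rm Ext}^1(E,\mathcal O)$. The universal extension

$$0\to\mathcal O^t\to E'\to E\to0$$

is again admissible. To see this, suppose that $F\subset E'$ is saturated and destabilizing, so that $c_1(F)$ is a positive multiple of $L$. Subsheaves of $\mathcal O^t$, and subsheaves of $E$ of smaller rank, have $c_1\le0$. Hence $c_1(F)=L$, and $F$ maps onto $E$ outside a finite set. The quotient $E'/F$ then has $c_1=0$ and is generically generated by $\mathcal O^t$, so its double dual is trivial. This gives a map $E'\to\mathcal O$ that is nonzero on $\mathcal O^t$, contradicting the injectivity of ${\rm Hom}(\mathcal O^t,\mathcal O)\to{\rm Ext}^1(E,\mathcal O)$.

Start with $E_0=I_Z\otimes L$, and set $E_{i+1}=E_i'$, $t_i=h^1(E_i)$ and $T_i=t_0+\dots+t_{i-1}$. Riemann–Roch, Serre duality and stability give

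$$h^0(E_i)=m+\eta T_i+t_i,\qquad \dim{\rm Ext}^1(E_i,E_i)_0=2N-2mT_i-\eta T_i^2 .$$

The second number is the dimension of the tangent space to the moduli space of admissible sheaves. It cannot be negative, so the process stops with $t_k=0$, and only finitely many sequences $(t_i)$ occur.

Each $E_i$ is recovered from $E_{i+1}$ and a $t_i$-dimensional subspace of $H^0(E_{i+1})$. The configurations with a given sequence therefore have dimension at most

$$2N-2mT_k-\eta T_k^2+\sum_{i<k}t_i\,(m+\eta T_{i+1}+t_{i+1}-t_i)\;\le\;2N-mT_k-\sum_{i<k}t_i(t_i-t_{i+1}).$$

The last sum equals $\frac12t_0^2+\frac12\sum_{i<k}(t_i-t_{i+1})^2>0$, and $T_k\ge t_0$. This proves the required bound. Thus $\Gamma'$ is irreducible of the expected dimension and generically reduced, and

$$[\Gamma]=c_{mN}\big(W^*\otimes L^{[N]}\big). \tag{7}$$

We next integrate over the Hilbert scheme. Let $y_1,\dots,y_m$ be variables, later to be the Chern roots of $W^*$, and let $\ell_1,\dots,\ell_N$ be the Chern roots of $L^{[N]}$. Define

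$$Z(q,y)=\sum_{N\ge0}q^N\int_{X^{[N]}}\prod_{a=1}^m\prod_{i=1}^N(y_a+\ell_i).$$

Introduce new variables $w_a$ and $R$, with $\xi_a=1/w_a$, by

$$y_a=w_a+R\sum_{b\ne a}\xi_b,\qquad q=R\prod_a\xi_a. \tag{8}$$

We also need the functions

$$S=\sum_a\frac{\xi_a}{1+R\xi_a^2},\qquad C=1-\sum_a\frac{R\xi_a^2}{1+R\xi_a^2},$$

$$J=C^2+RS^2,\qquad \Pi=\prod_{a,b}(1+R\xi_a\xi_b),\qquad G=\Pi J .$$

In the Appendix we show that

$$Z=G^{-\eta/2}\prod_a\Big(\frac{y_a}{w_a}\Big)^{M},\qquad \frac{\partial(y,\ln q)}{\partial(w,\ln R)}=J\prod_a(1+R\xi_a^2). \tag{9}$$

For equal $y_a$, the first formula reduces to a case of the Chern series of Marian, Oprea and Pandharipande [10].

The remaining integral over the Grassmannian is given by the standard residue formula [11]. Together with (3) and (7) it yields

$$V_N=\frac1{m!}\oint\frac{dq}{2\pi i\,q^{N+1}}\prod_a\frac{dy_a}{2\pi i\,y_a^M}\;\prod_{a\ne b}(y_a-y_b)\;e^{\sum_ay_a}\,Z(q,y), \tag{10}$$

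with $|y_a|=1$ and $|q|$ small. Near $R=0$ the substitution (8) is a small deformation of $y=w$, $q=R\prod\xi_a$. We may therefore integrate over $|w_a|=1$ and small $|R|$. From (8),

$$y_a-y_b=(w_a-w_b)(1+R\xi_a\xi_b),\qquad \sum_ay_a=\sum_aw_a+(m-1)R\sum_a\xi_a. \tag{11}$$

The factors $1+R\xi_a\xi_b$ combine with the Jacobian to give $G$. The powers of $y_a$ cancel, and $q^{-N}\prod w_a^{-M}=R^{-N}\prod w_a^{-m}$. What remains of the measure is the normalized Haar measure of $U(m)$, written in terms of eigenvalues $w_a$. Hence

$$V_N=[R^N]\int_{U(m)}dU\;e^{{\rm tr}\,U+(m-1)R\,{\rm tr}\,U^{-1}}\;G^{\,1-\eta/2}, \tag{12}$$

where $[R^N]$ denotes the coefficient of $R^N$.

For K3 the factor $G$ drops out, and (12) is the Gross–Witten integral [12]. The identity $\int_{U(m)}|{\rm tr}\,U|^{2N}dU=N!\,\mathcal P_N(m)$ of Gessel and Rains [13] gives $V_N=(m-1)^N\mathcal P_N(m)/N!$. Since $m-1=A-(N-1)$, this is (4).

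The case $m=2$ provides an independent check. Two general wave functions have $L^2=2N$ common zeros, so $\Gamma$ covers ${\rm Gr}(2,N+2)$ with degree $\binom{2N}N$. The degree of this Grassmannian is the Catalan number, which equals $N!\,\mathcal P_N(2)$. Dividing the product of the two degrees by $(2N)!$ reproduces (4).

For the torus we must estimate the effect of $G$. Write $p_k=\sum_a\xi_a^k$ and $\langle f\rangle=\int dU\,e^{{\rm tr}\,U}f$. For a partition $\nu$ of $n$, Frobenius' formula gives

$$\langle p_\nu\rangle=\frac1{n!}\sum_\lambda\psi^\lambda(1)\,\psi^\lambda(\nu),$$

where $\psi^\lambda$ runs over the irreducible characters of $S_n$ with at most $m$ rows. Let $\zeta_\nu$ be the order of the centralizer of the class $\nu$. The Gessel–Rains identity, and the Cauchy–Schwarz inequality with character orthogonality, give

$$\langle p_1^n\rangle=\mathcal P_n(m),\qquad|\langle p_\nu\rangle|\le\sqrt{\zeta_\nu/n!}. \tag{13}$$

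Moreover, if $n\le m$ then $\langle p_\nu\rangle=0$ unless all parts of $\nu$ are 1.

Now write $G=e^{Rp_1^2}\tilde G$, with

$$\tilde G=(C^2+RS^2)\exp\sum_{k\ge2}\frac{(-1)^{k-1}R^kp_k^2}{k},$$

$$C=1+\sum_{k\ge1}(-R)^kp_{2k},\qquad S=\sum_{k\ge0}(-R)^kp_{2k+1}.$$

Then $V_N=[R^N]\langle e^{Rp_1(m-1+p_1)}\tilde G\rangle$. The part of $\tilde G$ that involves only $p_1$ is $1+Rp_1^2$. It contributes

$$\frac1{N!}\Big\langle p_1^N\,(m-1+p_1)^{N-1}\,\big(m-1+(N+1)p_1\big)\Big\rangle,$$

which is the main term of (5).

Every other term of $\tilde G$ has the form $c\,R^ip_1^b\,p_\mu$. Here $\mu$ is nonempty with no part equal to 1, and $b+|\mu|=2i$, $b\le2$, $i\ge b+1$. For $i\le N$ this term is multiplied by $p_1^{N-i}(m-1+p_1)^{N-i}/(N-i)!$. The total degree is at most $2N$, so the contribution vanishes for $m\ge2N$.

In general, the bound (13) for $p_1^kp_\mu$ is $\sqrt{\zeta_\mu\,k!/(k+|\mu|)!}$, which decreases with $k$. The contribution is therefore at most

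$$|c|\,\frac{m^{N-i}}{(N-i)!}\sqrt{\zeta_\mu\frac{(N-i+b)!}{(N+i)!}}\;\le\;\frac{m^N}{N!}\,|c|\sqrt{\zeta_\mu}\;m^{-i}N^{b/2},$$

where we used $(N-i)!\,(N+i)!\ge N!^2$.

A factor $p_k^{2r}$ from the exponential in $\tilde G$ contributes $\binom{2r}r^{1/2}\le2^r$ to $|c|\sqrt{\zeta_\mu}$. The factor $C^2+RS^2$ adds at most two parts to $\mu$, and each multiplies $\zeta_\mu$ by at most $2i$. The sum of $|c|\sqrt{\zeta_\mu}$ at fixed $i$ is thus at most $2i$ times the coefficient of $R^i$ in

$$\frac{1+R}{(1-R)^2}\prod_{k\ge2}\frac1{1-2R^k}.$$

This series has radius of convergence $2^{-1/2}>1/m$. Since $i\ge b+1$, the total remainder is $(m^N/N!)\,O(m^{-1}+N^{1/2}m^{-2}+Nm^{-3})$. Dividing by $Mm^{N-1}/N!$ gives the error term in (5).

We now turn to the statistical mechanics, and restore $h$. As in [2], the energy depends only on $N$, and the entropy is $\ln(V_N/h^{2N})$. Counting the expected number of increasing subsequences of length $m+1$ gives

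$$1-\mathcal P_n(m)\le\binom n{m+1}\frac1{(m+1)!}.$$

Let $N\to\infty$ with $N/M$ tending to any value in $(0,1)$. The bound then tends to zero uniformly for $n\le2N$. The last factors in (4) and (5) tend to 1, and on both spaces

$$\ln\frac{V_N}{h^{2N}}=N\ln(1-h^2\rho)+N\ln\frac A{h^2}-N\ln N+N+o(N). \tag{14}$$

This is the classical exclusion entropy of [2], with $\alpha=h^2$. Since $A$ is quantized in units of $h^2$, we define $\beta P$ as $h^{-2}$ times the change in $\ln V_N$ under $M\to M+1$. The last factors tend to 1 for both values of $M$, so the pressure converges to (1).

The behaviour near complete filling has no analogue on the two-dimensional sphere. The theorem of Baik, Deift and Johansson [14] states that $\mathcal P_N(m)\to F_2(t)$ when $(m-2\sqrt N)/N^{1/6}\to t$, where $F_2$ is the GUE Tracy–Widom distribution function. In this limit the weights (6) have mean $O(\sqrt N)$, so $j\le N^{3/5}$ with probability tending to 1. For such $j$, the shift of $\sqrt{N+j}$ is $o(N^{1/6})$. On both spaces, therefore,

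$$V_N/V_N^{\rm excl}\;\longrightarrow\;F_2(t),\qquad M-N=2\sqrt N+tN^{1/6}+o(N^{1/6}), \tag{15}$$

where $V_N^{\rm excl}$ is (4) or (5) without its last factor. The exclusion law thus breaks down while about $2\sqrt N$ states are still empty.

On K3 we can follow the gas past this point. For $m\sim\kappa\sqrt N$ with $0<\kappa<2$, Deuschel and Zeitouni [15] proved that $N^{-1}\ln\mathcal P_N(m)\to-I(\kappa)$, with

$$I(\kappa)=-1+\frac{\kappa^2}4+2\ln\frac\kappa2-\Big(2+\frac{\kappa^2}2\Big)\ln\frac{2\kappa^2}{4+\kappa^2}.$$

By (4), the entropy per particle lies below the exclusion value by $I(\kappa)$, whereas the difference vanishes for $\kappa>2$. Since $I(\kappa)\simeq(2-\kappa)^3/12$, there is a third-order transition at $\kappa=2$.

Finally we show that the law does not extend to $d\ge3$. Set $h=1$ again. Let $X$ be a torus of complex dimension $d$, and let $L$ be so positive that all subschemes of length at most three impose independent conditions. Then $V_N=\int_{X^{[N]}}e^{c_1(L^{[N]})}$ for $N\le3$.

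We use the following blow-up formula [16]. Let $\tilde Y\to Y$ be the blow-up of a smooth centre $Y_0$ of codimension $d$, with exceptional divisor $\mathcal E$, and let $\sum_j\mathsf s_j$ be the inverse Chern class of the normal bundle. For a divisor class $D$ on $Y$,

$$\int_{\tilde Y}e^{D-\mathcal E}=\int_Ye^D-\sum_{j\ge0}\frac1{(d+j)!}\int_{Y_0}e^D\,\mathsf s_j. \tag{16}$$

The blow-up $B$ of $X\times X$ along the diagonal is a double cover of $X^{[2]}$, ramified along the exceptional divisor $\Delta$. On $B$ we have $c_1(L^{[2]})=L_1+L_2-\Delta$. Since $X$ has trivial tangent bundle, (16) gives $2V_2=A^2-2^dA/d!$, in agreement with [7].

For three particles, blow up $X^{[2]}\times X$ along the universal subscheme, which is a copy of $B$. The result maps to $X^{[3]}$ with degree 3, and $c_1(L^{[3]})=c_1(L^{[2]})+L-\mathcal E$ on it. In K-theory the normal bundle of $B$ is $T_X+T_{X^{[2]}}-T_B=T_X+\mathcal O(2\Delta)-\mathcal O(\Delta)$. Hence $\mathsf s_j=2^{j-1}(-\Delta)^j$ for $j\ge1$.

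The integral $\int_Be^{L_1+2L_2}(-\Delta)^k$ equals $2^dA^2$ for $k=0$, equals $-3^dA$ for $k=d$, and vanishes otherwise. So (16) gives

$$3V_3=AV_2-\frac{2^dA^2}{d!}+\frac{3^d\,\Theta_d\,A}{(2d)!},\qquad\Theta_d=\binom{2d}d+\sum_{j=1}^d2^{j-1}\binom{2d}{d+j}.$$

The cluster coefficients, defined by $\ln\sum_NV_Nq^N=A(q+b_2q^2+b_3q^3+\dots)$, are therefore

$$b_2=-\frac{2^{d-1}}{d!},\qquad b_3=\frac{3^{d-1}\Theta_d}{(2d)!}. \tag{17}$$

Equation (1) requires $b_2=-\alpha$ and $b_3=\frac32\alpha^2$. These conditions are compatible only if

$$3^{d-2}\,\Theta_d=2^{2d-3}\binom{2d}d .$$

This holds for $d=1$ and $d=2$, where $\Theta_d=3$ and $12$. For $d\ge3$ it would require $3^{d-2}$ to divide $\binom{2d}d$. That is false for $d=3$. It is also false for $d\ge4$, because a prime power dividing $\binom{2d}d$ is at most $2d$. For fermions moving in three dimensions, (17) gives the virial expansion

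$$\beta P=\rho+\tfrac23\rho^2+\tfrac{181}{360}\rho^3+\dots,$$

while (1) with $\alpha=\frac23$ would have the third coefficient $\frac49$.

Our results at finite density use the genericity of $X$ and the vanishing of its canonical class $K$. On any other projective surface, for each fixed $N$ and all high powers of $L$, the volume is the ordinary intersection number. By [6], the cluster coefficients are then universal linear combinations of $L^2$, $L\cdot K$, $K^2$ and $c_2$. Only the first of these is extensive, so the torus calculation shows that all the virial coefficients are those of (1). We have not proved that (1) holds at finite density on such surfaces, for example on $\mathbb{CP}^2$. The full equation of state for $d\ge3$ also remains open.

## Appendix: Derivation of Eq. (9)

Put $\phi(x)=\prod_a(y_a+x)$. Let $Z_0(x;t_1,t_2)$ be the equivariant version of $Z$ for $\mathbb C^2$, with tangent weights $t_1,t_2$ and a line bundle of weight $x$. We use two known facts.

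(i) On any projective surface, $\ln Z$ is a linear combination of $L^2$, $L\cdot K$, $K^2$ and $c_2$, with coefficients independent of $(X,L)$ [6, Theorem 4.2].

(ii) Each coefficient in $q$ of $H=t_1t_2\ln Z_0$ is regular at $t_1=t_2=0$. This is the cohomological limit of the regularity property in [17, Secs. 2.5 and 3.3].

On a toric surface, $\ln Z$ is the sum of $H/t_1t_2$ over the fixed points. By Bott's formula, this is the integral of the quadratic part of $H$, with $x\to L$, $t_1+t_2\to-K$ and $t_1t_2\to c_2$. Toric pairs span all four Chern numbers, so by (i) the same expression holds on every surface. Writing $H(x;\varepsilon,-\varepsilon)=F_0(x)-\varepsilon^2F_1(x)+O(\varepsilon^4)$, we obtain for $K=0$

$$\ln Z=A\,F_0''(0)+12\eta\,F_1(0). \tag{A1}$$

At $t_1=-t_2=\varepsilon$, localization gives a sum over partitions,

$$Z_0(x)=\sum_\lambda\Big(-\frac q{\varepsilon^2}\Big)^{|\lambda|}\prod_{\square\in\lambda}\frac{\phi\big(x+\varepsilon\,{\rm content}(\square)\big)}{{\rm hook}(\square)^2}.$$

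This is a hypergeometric tau function [18]; its appearance for Hilbert schemes was observed in [19]. With $s=\ln q$, it obeys the Toda equation [18]

$$\partial_s^2\ln Z_0(x)=-\frac{q\,\phi(x)}{\varepsilon^2}\,\frac{Z_0(x+\varepsilon)\,Z_0(x-\varepsilon)}{Z_0(x)^2}.$$

Let $g=F_0''$, $R=q\phi e^{-g}$ and $\mathcal D=\partial_s^2+R\,\partial_x^2$. The two leading orders in $\varepsilon$ imply

$$g_{ss}=R_{xx},\qquad \mathcal DF_1=\tfrac1{12}R\,g_{xx}. \tag{A2}$$

Since $R=O(q)$, these equations determine $g$ and $F_1$ recursively as power series vanishing at $q=0$. It suffices to exhibit a solution. We use the hodograph method, and for $F_1$ a form familiar from genus-one free energies [20].

At fixed $y$, define $u$, $R$ and $w_a=1/\xi_a$ as analytic functions of $(x,q)$ near $(0,0)$ by

$$w_a-R\xi_a=y_a+u,\qquad x=u+R\sum_a\xi_a,\qquad q=R\prod_a\xi_a. \tag{A3}$$

At $x=0$ these equations are (8). With $\sigma=\ln R$, differentiation gives $(1+R\xi_a^2)\,dw_a=du+R\xi_a\,d\sigma$, and hence

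$$dx=C\,du+RS\,d\sigma,\qquad ds=-S\,du+C\,d\sigma. \tag{A4}$$

Thus $\partial(x,s)/\partial(u,\sigma)=J$, and $\partial(y,x,s)/\partial(w,u,\sigma)=J\prod_a(1+R\xi_a^2)$. Since $\partial x/\partial u=1$ at fixed $w$ and $\sigma$, restricting to $x=0$ gives the Jacobian in (9).

Inverting (A4), we find

$$u_x=\sigma_s=C/J,\qquad \sigma_x=S/J,\qquad u_s=-R_x .$$

It follows that $\sigma_{ss}=-R_{xx}$. The first equation in (A2) is therefore solved by

$$g=\ln\frac{q\phi}R=\sum_a\ln\frac{y_a+x}{w_a}.$$

For the second equation we calculate $\mathcal D\ln J$ and $\mathcal D\ln\Pi$. Let $c=\pm i\sqrt R$ and $\Lambda=u+2c$. Then $\Lambda_s=c\Lambda_x$ and $c_s+cc_x=\frac12c\Lambda_x$. Differentiating these relations gives

$$\mathcal D\ln\Lambda_x=c_{xs}+\tfrac12c\,u_{xx}+2c\,c_{xx}.$$

The product of the two values of $\Lambda_x$ is $u_x^2+R\sigma_x^2=1/J$. Summing over the two signs removes the terms odd in $c$, and leaves

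$$\mathcal D\ln J=R\,(2\sigma_{xx}+\sigma_x^2). \tag{A5}$$

Next, the expression for $dw_a$ gives

$$d\ln(1+R\xi_a\xi_b)=\frac{R\xi_a\xi_b\big[(1-R\xi_a\xi_b)\,d\sigma-(\xi_a+\xi_b)\,du\big]}{(1+R\xi_a^2)(1+R\xi_b^2)}.$$

Summing over $a$ and $b$, we get $d\ln\Pi=\big(RS^2-(1-C)^2\big)d\sigma-2S(1-C)\,du$. By (A4), this can be written as

$$d(\ln\Pi+\sigma-2s)=S\,dx-C\,ds .$$

The two forms in (A4) are closed, so $C_\sigma=RS_u$ and $S_\sigma=-C_u$. Consequently $C_s=R\,(CS_u-SC_u)/J=RS_x$, which says that $\mathcal D(\ln\Pi+\sigma)=0$. Since $\mathcal D\sigma=-R_{xx}+R\sigma_{xx}=-R\sigma_x^2$, we have

$$\mathcal D\ln\Pi=R\sigma_x^2. \tag{A6}$$

Adding (A5) and (A6) gives $\mathcal D\ln G=2R_{xx}=2g_{ss}$. Hence $F_1=(2g-\ln G)/24$ solves the second equation in (A2), and it vanishes at $q=0$. Substitution in (A1) gives $\ln Z=(A+\eta)\,g-\frac\eta2\ln G$ at $x=0$, which is (9).
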